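\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{df}

\begin{document}

\title{Local Asymptotics of $P$-Splines with Arbitrary Knots\\ and Arbitrary Penalty Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies $P$-spline estimators with no restriction on the ratios of the knot spacings and with a separate, unrestricted penalty weight for each difference. Suppose that the design follows a continuous positive density and that each knot interval contains enough data. It is proved that the equivalent kernel then has bounded absolute sum and decays exponentially when distance is measured in degrees of freedom. The constants depend only on the spline degree and the design density. This extends Shadrin's theorem, formerly de Boor's conjecture, from least squares splines to $P$-splines, and the proof does not use that theorem. Two consequences are derived. The first is a pointwise error bound that holds simultaneously for all knots and weights, and hence for every data-driven choice of them. The second is a uniform sup-norm Lipschitz bound for every estimator defined by separable convex penalties or shape constraints on the differences.
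\end{abstract}

\section{Introduction}

Suppose that a function $f$ on $[0,1]$ is to be recovered from observations $y_i=f(t_i)+\epsilon_i$, $i=1,\dots,n$, where $0<t_1\le\dots\le t_n\le1$ are given and the errors are independent $N(0,\sigma^2)$. This paper gives a local theory of the penalized spline estimator of $f$ that allows both the knots and the penalty to be irregular.

Penalized splines go back to O'Sullivan (1986) and Eilers and Marx (1996); see Ruppert, Wand and Carroll (2003). Li and Ruppert (2008) found their equivalent kernels for low degrees. Wang, Shen and Ruppert (2009) treated every degree and penalty order, by approximating the normal equations with a differential equation and computing its Green's function. Later work includes Xiao, Li, Apanasovich and Ruppert (2012), the unified equivalent kernel of Schwarz and Krivobokova (2016), the pointwise and uniform rates of Xiao (2019), and the rates of Huang and Su (2021). These papers work with equally spaced or quasi-uniform knots and a single smoothing parameter. Wang, Du and Shen (2013) allow a fixed positive penalty function in a smoothing spline. In all these settings the bandwidth has the same order throughout $[0,1]$. In practice the penalty is often allowed to vary by orders of magnitude and is chosen from the data (Ruppert and Carroll, 2000; Lang and Brezger, 2004). There is then no limiting differential equation to solve, and it is not clear that the estimator remains a stable local average.

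Let $S$ be the space of splines of degree $p$ on $[0,1]$ with knots $0=\kappa_0<\dots<\kappa_K=1$. When $p=0$, splines are taken continuous from the left, and from the right at $0$. Put $k=p+1$, fix a penalty order $1\le m\le k$, and put $r=k-m$. Continue the knots to infinity in both directions, with spacings at most $\kappa_1-\kappa_0$ on the left and at most $\kappa_K-\kappa_{K-1}$ on the right. Let $M_j$ be the B-spline of order $r$ with knots $\kappa_j,\dots,\kappa_{j+r}$, normalized to be a probability measure. For $r=0$ it is the point mass at $\kappa_j$. Every $s\in S$ has a unique expansion
\[
s^{(m)}=\sum_{j\in\cJ}a_j(s)M_j\quad\text{on }(0,1),\qquad \cJ=\{j:-r<j<K\}.
\]
Given weights $\lambda=(\lambda_j)\in[0,\infty]^{\cJ}$, the $P$-spline estimator $\hat f_\lambda$ minimizes
\begin{equation}\label{eq:crit}
\frac1n\sum_{i=1}^n\big[y_i-s(t_i)\big]^2+\sum_{j\in\cJ}\lambda_j\,a_j(s)^2
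\end{equation}
over $s\in S$, where $\lambda_j=\infty$ imposes the constraint $a_j(s)=0$. For equally spaced knots, $a_j(s)$ is $K^{m-1}$ times an $m$th difference of the B-spline coefficients, and equal weights give the estimator of Eilers and Marx. The criterion also covers the general difference penalty of Li and Cao (2022) and, for $m=p+1$, the ridge penalty on truncated powers.

Write $\hat f_\lambda(x)=n^{-1}\sum_iW_\lambda(x,t_i)y_i$. Let $\df(x,z)$ be the sum of the diagonal entries of the hat matrix over the design points between $x$ and $z$. This is the number of degrees of freedom that the fit spends on that interval. The main result, Theorem~\ref{thm:kernel}, gives
\begin{equation}\label{eq:main}
\frac1n\sum_{i=1}^n|W_\lambda(x,t_i)|\,e^{c_0\df(x,t_i)}\le C
\end{equation}
for all $x\in[0,1]$, all weights, and all knots that leave enough data in each knot interval. The constants $c_0>0$ and $C$ depend only on $p$ and the design density.

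Even without the penalty and the exponential factor, this is a delicate statement. For a continuous uniform design it is then the conjecture of de Boor (1973), which was proved by Shadrin (2001). A shorter proof is due to von Golitschek (2014). Passenbrunner and Shadrin (2014) obtained the corresponding decay estimate, and Keryan and Passenbrunner (2020) treated perturbations of spline spaces. The usual argument for band matrices (Demko, 1977) does not suffice, because it loses the square root of the ratio of two local bandwidths.

The paper makes two contributions. (i) It proves \eqref{eq:main}. The starting point is the identity of Leamer and Chamberlain (1976), which writes a ridge estimator as an average of restricted least squares estimators; see Fanuel, Schreurs and Suykens (2020) for related identities in terms of determinantal processes. When $m\le p$, as for cubic splines with a second order penalty, the restricted spaces are not ordinary spline spaces and Shadrin's theorem does not apply. We prove its analogue for all of these spaces (Theorem~\ref{thm:green}). The use of total positivity in this problem goes back to de Boor, and our energy identity is a relative of the quadratic invariant in Shadrin's proof. (ii) It draws the statistical consequences. These are an error bound valid for any data-driven knots and weights (Theorem~\ref{thm:error}), and the uniform Lipschitz property for convex penalties (Theorems~\ref{thm:lip} and~\ref{thm:equal}). That property was proved for monotone and convex splines with equally spaced knots by Shen and Wang (2011) and Wang and Shen (2012), and the latter paper conjectured it for differences of higher order. Lebair and Shen (2015) proved it for sign constraints with $m=p+1$ and quasi-uniform knots. Here it is obtained for every degree and every order.

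The rest of the paper proceeds as follows. Section~\ref{sec:char} represents the estimator as an average of projections. Section~\ref{sec:green} bounds the Green's functions of these projections and proves \eqref{eq:main}. Section~\ref{sec:asy} gives the error bounds, and Section~\ref{sec:convex} treats convex penalties. Section~\ref{sec:ext} covers the case $m>p+1$ and discusses the design condition.

\section{Characterization of the estimator}\label{sec:char}

Let $\nu=n^{-1}\sum_i\delta_{t_i}$ and $\langle s,\tilde s\rangle_n=\int s\tilde s\,d\nu$. Fix a continuous, strictly positive probability density $w$ on $[0,1]$. The knots are called \emph{admissible} if
\begin{equation}\label{eq:adm}
\Big|\nu(A)-\int_Aw\Big|\le\delta_0(\kappa_j-\kappa_{j-1})\quad\text{for all intervals }A\subset[\kappa_{j-1},\kappa_j],\quad j=1,\dots,K.
\end{equation}
Here $\delta_0>0$ is a small number, depending only on $p$ and $w$, that is fixed in the proof of Lemma~\ref{lem:design}. If $t_i$ is the $i/n$ quantile of $w$, then all knots with spacings at least $1/(\delta_0n)$ are admissible. If the $t_i$ are an ordered sample from $w$, Bernstein's inequality shows that, with probability tending to one, all knots with spacings at least a large multiple of $\log n/n$ are admissible.

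The knots are assumed admissible until Section~\ref{sec:ext}. The letters $C$, $c>0$ and $\gamma\in(0,1)$ denote constants that depend only on $p$ and $w$ and may change from line to line.

On a knot interval $I$, the supremum and the total variation of a polynomial of degree at most $2p$ are both at most $C|I|^{-1}$ times its $L_1$ norm. Hence \eqref{eq:adm} gives, for $s,\tilde s\in S$ and small $\delta_0$,
\begin{equation}\label{eq:quad}
\Big|\langle s,\tilde s\rangle_n-\int_0^1s\tilde s\,w\Big|\le C\delta_0\int_0^1|s\tilde s|,\qquad c\int_0^1s^2\le\|s\|_n^2\le C\int_0^1s^2 .
\end{equation}
Also, $\nu(A)\le C|A|$ whenever $A$ is a union of knot intervals.

Give $S$ the inner product $\langle\cdot,\cdot\rangle_n$. Let $\alpha_j\in S$ represent the functional $a_j$, and let $e_x\in S$ represent evaluation at $x$. The $\alpha_j$ are linearly independent; let $\Gamma$ be their Gram matrix. For finite weights the normal equations give
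\[
W_\lambda(x,z)=\langle T_\lambda e_x,e_z\rangle_n,\qquad T_\lambda=\Big(I+\sum_j\lambda_j\,\alpha_j\otimes\alpha_j\Big)^{-1}.
\]
For $J\subset\cJ$ define the restricted space
\[
V_J=\{s\in S:\ a_j(s)=0\text{ for all }j\in\cJ\setminus J\},
\]
which has dimension $|J|+m$. Let $P_J$ be the orthogonal projection onto $V_J$, and let $W_J(x,z)=\langle P_Je_x,e_z\rangle_n$. Finally, let $\pi$ be the probability distribution on subsets of $\cJ$ given by
\begin{equation}\label{eq:pi}
\pi(J)\ \propto\ \det\Gamma_{\cJ\setminus J}\prod_{j\in\cJ\setminus J}\lambda_j ,
\end{equation}
where a subscript selects a principal submatrix. Both $W_\lambda$ and $\pi$ extend continuously to $[0,\infty]^{\cJ}$; for $\pi$, divide \eqref{eq:pi} by $\prod_j(1+\lambda_j)$. We may therefore assume $0<\lambda_j<\infty$ in proofs that involve $\pi$.

Part (i) of the next lemma is the Leamer--Chamberlain identity, and part (ii) is a standard property of determinantal processes. We include the short proofs.

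\begin{lemma}\label{lem:mix}
Let $J$ have distribution $\pi$. Then
\begin{itemize}
\item[(i)] $W_\lambda(x,z)=\E_\pi W_J(x,z)$;
\item[(ii)] $\E_\pi\gamma^{|J\cap\mathcal A|}\le\exp\{-(1-\gamma)\E_\pi|J\cap\mathcal A|\}$ for all $\mathcal A\subset\cJ$ and $0<\gamma<1$.
\end{itemize}
\end{lemma}

\begin{proof}
For vectors $u_1,\dots,u_q$, the determinant of $I+\sum u_i\otimes u_i$ is the sum of the Gram determinants of all subfamilies. Adding a vector $u$ to the family $(\alpha_j)_{j\notin J}$ multiplies its Gram determinant by $\|P_Ju\|_n^2$. Hence
\[
1+\langle T_\lambda u,u\rangle_n=\frac{\det(T_\lambda^{-1}+u\otimes u)}{\det T_\lambda^{-1}}=1+\E_\pi\langle P_Ju,u\rangle_n ,
\]
and (i) follows by polarization.

For (ii), let $\Gamma^\lambda=(\lambda_i^{1/2}\Gamma_{ij}\lambda_j^{1/2})$ and $Q=(I+\Gamma^\lambda)^{-1}$. Let $D$ be diagonal with entries $\gamma$ on $\mathcal A$ and $1$ elsewhere. Expansion in principal minors gives
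\[
\E_\pi\gamma^{|J\cap\mathcal A|}=\frac{\det(D+\Gamma^\lambda)}{\det(I+\Gamma^\lambda)}=\det\big(I-(1-\gamma)Q_{\mathcal A}\big).
\]
Differentiating at $\gamma=1$ shows that $\E_\pi|J\cap\mathcal A|$ is the trace of $Q_{\mathcal A}$. The eigenvalues of $Q_{\mathcal A}$ lie in $[0,1]$, and (ii) follows from $1-t\le e^{-t}$.
\end{proof}

For $x,z\in[0,1]$ in either order, let $[x,z]$ be the closed interval between them, and define
\[
n_J(x,z)=\#\{j\in J:\ \supp M_j\text{ meets }[x,z]\},\qquad d(x,z)=\E_\pi n_J(x,z).
\]

\begin{lemma}\label{lem:df}
$\df(x,z)=n^{-1}\sum_{t_i\in[x,z]}W_\lambda(t_i,t_i)\le d(x,z)+m$.
\end{lemma}

\begin{proof}
The matrix $(n^{-1}W_J(t_i,t_{i'}))$ is an orthogonal projection. Its principal submatrix for the points in $[x,z]$ has eigenvalues in $[0,1]$. The rank of this submatrix is at most the dimension of the restriction of $V_J$ to $[x,z]$, which is at most $n_J(x,z)+m$. Take traces and average over $J$.
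\end{proof}

\section{Green's functions}\label{sec:green}

By Lemma~\ref{lem:mix}, it remains to bound $W_J$ uniformly in $J$. We construct a local basis of $V_J$ and study the columns of the inverse Gram matrix, which are the Green's functions of the restricted normal equations. Until Section~\ref{sec:kernel} the inner product is that of Lebesgue measure and the constants depend only on $p$. Integrals without limits are over $\mathbb R$.

\subsection{A local basis}

Let $\mu=(\mu_l)_{l\in\mathbb Z}$ be a linearly independent sequence of compactly supported probability measures. As in the construction of Chebyshevian B-splines by Bister and Prautzsch (1997), put $\mu_l^0=\mu_l$ and
\begin{equation}\label{eq:rec}
N_l^{q}(x)=(\mu_l^{q-1}-\mu_{l+1}^{q-1})\big((-\infty,x)\big),\qquad d\mu_l^q=\frac{N_l^q\,dx}{\int N_l^q},\qquad q\ge1 .
\end{equation}
If $\mu$ consists of all B-splines of order $r$ on a knot sequence, then the $N_l^q$ are the B-splines of order $r+q$ (de Boor, 2001). They sum to one. They are also \emph{totally positive}, meaning that $\det[N^q_{l_a}(x_b)]\ge0$ for all increasing finite sequences $(l_a)$ and $(x_b)$ of equal length (Karlin, 1968; de Boor, 1976a).

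Call $\mu$ a \emph{cut} of another linearly independent sequence $\tilde\mu$ if, after a shift of the index,
\[
\mu_l=\theta_l\tilde\mu_l+(1-\theta_l)\tilde\mu_{l+1},\qquad 0\le\theta_l\le1 .
\]
Deleting one term of a sequence is a cut. Call $\mu$ \emph{regular} if it arises from a full B-spline sequence by finitely many cuts.

\begin{lemma}\label{lem:tp}
If $\mu$ is regular, then for each $q\ge1$ the functions $N_l^q$ are well defined, are totally positive, and sum to one. If $\mu$ is a cut of a regular sequence $\tilde\mu$, then $N_l^q$ is a nonnegative combination of $\wt N_l^q$ and $\wt N_{l+1}^q$.
\end{lemma}

\begin{proof}
For a cut, \eqref{eq:rec} gives $N_l^1=\theta_l\wt N_l^1+(1-\theta_{l+1})\wt N_{l+1}^1$. These functions sum to one, and they are linearly independent because their derivatives $\mu_l-\mu_{l+1}$ are. Thus $\mu^1$ is a cut of $\tilde\mu^1$, and the argument can be repeated for each $q$. A nonnegative bidiagonal matrix has nonnegative minors, so the Cauchy--Binet formula shows that total positivity is preserved. Now use induction on the number of cuts.
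\end{proof}

Suppose that $\mu$ is regular and that $\mu_l,\dots,\mu_{l+q}$ are supported in an interval of length $H$. The normalizing integrals used to build $N_l^q$ are at most $H$, and repeated differentiation of \eqref{eq:rec} produces no cancellation. Hence
\begin{equation}\label{eq:alt}
(N_l^q)^{(q-1)}=\sum_{e=l}^{l+q-1}(-1)^{e-l}c_eN_e^1,\qquad c_e\ge H^{1-q}.
\end{equation}

Now fix $J\subset\cJ$, and list $J\cup(\mathbb Z\setminus\cJ)$ as $\dots<j_l<j_{l+1}<\cdots$. The sequence $\mu_l=M_{j_l}$ is regular. Discard every knot that is not a knot of some $\mu_l$, and renumber the rest. This changes neither the $\mu_l$ nor $V_J$. It keeps $0$, $1$ and the exterior knots, and it ensures that $j_{l+1}-j_l\le r+1$. The intervals between the remaining knots are called \emph{cells}. Put
\[
N_l=N_l^m,\qquad \Omega_l=[\kappa_{j_l},\kappa_{j_{l+m}+r}],\qquad H_l=|\Omega_l|,\qquad \cL=\{l:\Omega_l\text{ meets }(0,1)\}.
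\]
Then $N_l$ vanishes outside $\Omega_l$, its restriction to $[0,1]$ lies in $V_J$, and $N_lN_e=0$ when $|l-e|\ge k$. The set $\cL$ consists of $|J|+m$ consecutive integers.

For $l\in\cL$ let $I_l$ be a longest cell of $\Omega_l$. The condition on the exterior knots allows us to take $I_l\subset[0,1]$. Since $\Omega_l$ has fewer than $(m+1)(r+1)$ cells, $|I_l|\ge cH_l$.

The next proof adapts the dual functionals of de Boor (1976b).

\begin{lemma}\label{lem:stable}
If $s=\sum_{l\in\cL}b_lN_l$, then $H_l|b_l|\le C\int_{I_l}|s|$. Consequently $(N_l)_{l\in\cL}$ is a basis of $V_J$, and
\begin{equation}\label{eq:riesz}
c\sum_lH_lb_l^2\le\int_0^1s^2\le\int\Big(\sum_l|b_l|N_l\Big)^2\le\sum_lH_lb_l^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $i$ with $j_l\le i<j_{l+m}$ and $I_l\subset[\kappa_i,\kappa_{i+r+1}]$. We build a polynomial $Q$ of degree $p=r+m-1$ by integrating $Q^{(p)}=1$. For $q=m-2,\dots,0$, choose the constant of integration so that $\int Q^{(r+q)}d\mu_{l+1}^q=0$. Choose the last $r$ constants so that $Q$ vanishes at $\kappa_{i+1},\dots,\kappa_{i+r}$. Since
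\[
\int Q^{(r+q)}\,d(\mu_e^q-\mu_{e+1}^q)=-\int Q^{(r+q+1)}N_e^{q+1},
\]
downward induction on $q$ gives $\int Q^{(r+q)}d\mu_e^q=0$ for $l<e<l+m-q$. In particular,
\begin{equation}\label{eq:orth}
\int Q^{(r)}d\mu_e=0,\qquad l<e<l+m .
\end{equation}
Each of $Q,\dots,Q^{(p-1)}$ has a zero in $\Omega_l$, by construction or by Rolle's theorem. Hence $|Q^{(q)}|\le H_l^{p-q}$ on $\Omega_l$ for $0\le q\le p$.

Let $\chi$ be a smooth function that is $0$ to the left of $I_l$ and $1$ to the right of it, with $|\chi^{(q)}|\le C|I_l|^{-q}$ for $q\le k$. Then $\varphi=(\chi Q)^{(k)}$ is supported in $I_l$, satisfies $|\varphi|\le C/H_l$, and has integral one. Recall the Peano formula for divided differences,
\begin{equation}\label{eq:peano}
\int u^{(r)}dM_j=r!\,u[\kappa_j,\dots,\kappa_{j+r}].
\end{equation}
The function $\chi Q$ vanishes at $\kappa_j$ for $j\le i+r$ and agrees with $Q$ at $\kappa_j$ for $j>i$. Together with \eqref{eq:orth}, this shows that $\int(\chi Q)^{(r)}d\mu_e$ equals $0$ for $e<l+m$ and equals $\int Q^{(r)}d\mu_e$ for $e>l$.

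Now $N_e^{(m)}$ is a combination of $\mu_e,\dots,\mu_{e+m}$. Integrating by parts $m$ times, we get $\int\varphi N_e=0$ for $e<l$, and $\int\varphi N_e=\int Q^{(k)}N_e=0$ for $e>l$. Since $\sum_eN_e=1$, it follows that $\int\varphi N_l=1$. Thus $b_l=\int\varphi s$, which proves the first claim.

The $N_l$, $l\in\cL$, are therefore independent on $[0,1]$, and they form a basis because $|\cL|=\dim V_J$. The lower bound in \eqref{eq:riesz} follows from the Cauchy--Schwarz inequality, since a cell serves as $I_l$ at most $k$ times. The last bound follows from Jensen's inequality.
\end{proof}

\subsection{Sign properties}

Let $G=(\int_0^1N_lN_e)_{l,e\in\cL}$. Fix an index in $\cL$, and shift the numbering of the $\mu_l$ so that this index is $0$. The corresponding Green's function $g$ is defined by
\[
g=\sum_{l\in\cL}b_lN_l\ \text{ on }[0,1],\qquad g=0\ \text{ elsewhere},\qquad b_l=(G^{-1})_{l0}.
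\]
Thus $\int gN_0=1$, and $\int gN_l=0$ for every integer $l\ne0$. For $x\in\mathbb R$ put
\[
F(x)=\int_x^\infty g(t)\,dt,\qquad v(x)=\int_x^\infty\frac{(t-x)^{m-1}}{(m-1)!}\,g(t)\,dt .
\]
If $z\in(\kappa_i,\kappa_{i+r+1})$ is not a knot, let $M_{i,z}$ be the normalized B-spline of order $r$ whose knots are $z$ and $\kappa_{i+1},\dots,\kappa_{i+r}$.

\begin{lemma}\label{lem:sign}
We have $(-1)^lb_l\ge0$ for all $l\in\cL$. If $e\ge1$ and $j_e\le i<j_{e+1}$, then $(-1)^e\int v\,dM_{i,z}\ge0$.
\end{lemma}

\begin{proof}
If $(f_l)$ and $(\tilde f_l)$ are totally positive, then all minors of $(\int_0^1f_l\tilde f_e)$ are nonnegative, by the integral form of the Cauchy--Binet formula. This applies to $G$, and Cramer's rule gives the first claim.

For the second claim we may assume $e\in\cL$, since otherwise $M_{i,z}$ is supported in $[1,\infty)$, where $v=0$. Insert $z$ among the knots. Let $\wt M_j$ be the new B-splines of order $r$, numbered so that $\wt M_{i+1}=M_{i,z}$. The knot insertion formula (de Boor, 2001) gives $M_j=\theta_j\wt M_j+(1-\theta_j)\wt M_{j+1}$, with $\theta_j\in[0,1]$ and with $\theta_j>0$ for $j\le i$. Consider the three sequences
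\[
(\wt M_j),\qquad(\dots,M_{i-1},M_i,\wt M_{i+1},\wt M_{i+2},\dots),\qquad(\dots,M_{i-1},M_i,\wt M_{i+1},M_{i+1},\dots).
\]
The second is linearly independent because $\theta_j>0$ for $j\le i$. The third is linearly independent because only one of its terms has a knot at $z$. Each of them is thus a cut of the one before. Deleting terms, we see that
\[
\tilde\mu=(\dots,\mu_{e-1},\mu_e,M_{i,z},\mu_{e+1},\dots),\qquad \tilde\mu_{e+1}=M_{i,z},
\]
is regular, and $\mu$ is a cut of $\tilde\mu$.

Write $\wt N_l=\wt N_l^m$. By Lemma~\ref{lem:tp}, $N_l$ is a nonnegative combination of $\wt N_l$ and $\wt N_{l+1}$, and by \eqref{eq:rec}, $N_l=\wt N_{l+1}$ for $l>e$. So the sequence
\[
(\dots,N_{e-1},N_e,\wt N_{e+1},N_{e+1},\dots)
\]
is obtained from $(\wt N_l)$ by a nonnegative bidiagonal matrix, and is totally positive. By Cramer's rule, $\det G\cdot\int g\wt N_{e+1}$ is the determinant of $G$ with row $0$ replaced by $(\int_0^1\wt N_{e+1}N_l)_{l\in\cL}$. Moving this row past rows $1,\dots,e$ makes the determinant nonnegative. Hence $(-1)^e\int g\wt N_{e+1}\ge0$.

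Finally, the distribution function of $\tilde\mu_l^q$ is $\sum_{l'\ge l}\wt N_{l'}^{q+1}$. Therefore the $m$-fold integral of $M_{i,z}$ from $-\infty$ is a locally finite positive combination of $\wt N_{e+1},N_{e+1},N_{e+2},\dots$. By Fubini's theorem its integral against $g$ is $\int v\,dM_{i,z}$, and only the term $\wt N_{e+1}$ contributes.
\end{proof}

Because of these signs there is no cancellation in the integral $\int FN_l$. This gives the following lower bound, which is the key step.

\begin{lemma}\label{lem:lower}
For $l\in\cL$ with $l\ge1$, we have $b_l\int FN_l\ge c\,H_l^2b_l^2$.
\end{lemma}

\begin{proof}
Let $B_i$ be the B-spline of degree $r$ on $[\kappa_i,\kappa_{i+r+1}]$ with $B_i'=M_i-M_{i+1}$. Then $N_e^1=\sum_{j_e\le i<j_{e+1}}B_i$. Since $v^{(m-1)}=(-1)^{m-1}F$, integration by parts and \eqref{eq:alt} give
\begin{equation}\label{eq:expand}
(-1)^l\int FN_l=\sum_{e=l}^{l+m-1}c_e\sum_{j_e\le i<j_{e+1}}(-1)^e\int vB_i,\qquad c_e\ge H_l^{1-m}.
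\end{equation}

Fix a pair $(e,i)$ in this sum. Let $U$ be the $r$-fold antiderivative of $v$ that vanishes at $\kappa_{i+1},\dots,\kappa_{i+r}$. By \eqref{eq:peano}, applied to $M_{i,z}$,
\[
U(z)=\frac{\omega(z)}{r!}\int v\,dM_{i,z},\qquad\omega(z)=\prod_{q=1}^r(z-\kappa_{i+q}).
\]
On the cell $(\kappa_{i+q},\kappa_{i+q+1})$, $0\le q\le r$, the polynomial $\omega$ has sign $(-1)^{r-q}$. On the same cell $B_i^{(r)}$ has sign $(-1)^q$ and modulus at least $H_l^{-r}$; this is \eqref{eq:alt} for the sequence of point masses at the knots. By Lemma~\ref{lem:sign}, the function $(-1)^{e+r}UB_i^{(r)}$ is therefore nonnegative, and
\[
(-1)^e\int vB_i=(-1)^{e+r}\int UB_i^{(r)}\ge H_l^{-r}\int_{\kappa_i}^{\kappa_{i+r+1}}|U| .
\]

All terms of \eqref{eq:expand} are thus nonnegative. Keep one for which $I_l\subset[\kappa_i,\kappa_{i+r+1}]$. On $I_l$ the function $U$ is a polynomial of degree less than $2k$, with $U^{(k)}=\pm g$. Equivalence of norms on polynomials gives $\int_{I_l}|U|\ge c|I_l|^k\int_{I_l}|g|$. Hence, by Lemma~\ref{lem:stable},
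\[
(-1)^l\int FN_l\ge H_l^{1-k}\int_{I_l}|U|\ge cH_l\int_{I_l}|g|\ge cH_l^2|b_l| .
\]
Multiply by $|b_l|=(-1)^lb_l$.
\end{proof}

\subsection{Geometric decay}

\begin{theorem}\label{thm:green}
There are constants $C$ and $\gamma\in(0,1)$, depending only on $p$, such that for all knots and all $J\subset\cJ$,
\[
|(G^{-1})_{le}|\le\frac{C\gamma^{|l-e|}}{\max(H_l,H_e)},\qquad l,e\in\cL .
\]
\end{theorem}

\begin{proof}
Put $u_l=H_l|b_l|$ for $l\in\cL$, and $u_l=0$ otherwise. Since $G$ is symmetric and the setting is invariant under $x\mapsto1-x$, it suffices to show that $u_l\le C\gamma^l$ for $l\ge0$.

Let $e\in\cL$ with $e\ge1$, and define
\[
\bar g=\sum_{l\in\cL}|b_l|N_l,\qquad O_e=\Omega_{e-1}\cap\Omega_e,\qquad\rho_e=\int_{O_e}\bar g .
\]
Split $g=g_++g_-$ on $\mathbb R$, where $g_+=\mathbf 1_{(-\infty,1]}\sum_{l\in\cL,\,l\ge e}b_lN_l$. Then $|g_\pm|\le\bar g$, and $g_+$ vanishes to the left of $O_e$. The function $g_-$ vanishes to the right of $O_e$, because the right endpoint of $O_e$ is that of $\Omega_{e-1}$ and is positive.

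The function $\Psi=\sum_{l\ge e}N_l$ takes values in $[0,1]$. It equals $0$ to the left of $O_e$ and $1$ to the right of $O_e$, and it is orthogonal to $g$. Therefore
\[
\Big|\int g_+\Big|=\Big|\int g_+(1-\Psi)-\int g_-\Psi\Big|\le2\rho_e .
\]
Since $F=0$ to the right of $1$, we have the energy identity
\[
\sum_{l\in\cL,\,l\ge e}b_l\int FN_l=\iint_{x<t}g_+(x)g(t)\,dx\,dt=\frac12\Big(\int g_+\Big)^2+\iint_{x<t}g_+(x)g_-(t)\,dx\,dt .
\]
The last integrand vanishes unless both $x$ and $t$ lie in $O_e$. The right side is therefore at most $3\rho_e^2$, and Lemma~\ref{lem:lower} yields
\begin{equation}\label{eq:tail}
\tau_e:=\sum_{l\ge e}u_l^2\le C\rho_e^2 .
\end{equation}

We use \eqref{eq:tail} twice. First, by \eqref{eq:riesz},
\[
c\sum_lH_lb_l^2\le\int g^2=b_0\le\Big(H_0^{-1}\sum_lH_lb_l^2\Big)^{1/2},
\]
so that $H_0\sum_lH_lb_l^2\le C$. This gives $u_0\le C$. As $O_1\subset\Omega_0$, it also gives $\rho_1^2\le H_0\int\bar g^2\le C$, and hence $\tau_1\le C$.

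Second, $\rho_e\le\sum_{|l-e|<k}u_l$. For $e>k$ we get $\tau_{e+k}\le\tau_e\le C(\tau_{e-k}-\tau_{e+k})$, an inequality that is trivial when $e\notin\cL$. Thus $\tau_{e+k}\le\frac{C}{C+1}\tau_{e-k}$, and $\tau_e$ decays geometrically.
\end{proof}

\begin{remark}
The $L_2$ projector onto $V_J$ has $L_\infty$ norm at most $\max_l\sum_e|(G^{-1})_{le}|H_e\le C$. For $J=\cJ$ this is Shadrin's theorem.
\end{remark}

\subsection{The equivalent kernels}\label{sec:kernel}

We now return to the design measure. Let $\wh G=(\langle N_l,N_e\rangle_n)$ and $Z=\wh G^{-1}$, so that
\[
W_J(x,z)=\sum_{l,e\in\cL}N_l(x)Z_{le}N_e(z).
\]
We use the following result of Demko (1977). If a symmetric band matrix has its spectrum in an interval $[c,C]$ with $c>0$, then the entries of its inverse decay geometrically away from the diagonal, with constants that depend only on $c$, $C$ and the bandwidth. By \eqref{eq:quad} and \eqref{eq:riesz}, $\wh G$ is comparable to $\diag(H_l)$ as a quadratic form. Hence
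\begin{equation}\label{eq:demko}
|Z_{le}|\le C\gamma^{|l-e|}(H_lH_e)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:design}
If $\delta_0$ is small enough, then $|Z_{le}|\le C\gamma^{|l-e|}/\max(H_l,H_e)$.
\end{lemma}

\begin{proof}
Choose $\xi_l\in I_l$ and write $\wh G=\diag(w(\xi_l))G+R$. Let $\operatorname{osc}(\cdot)$ be the modulus of continuity of $w$. By \eqref{eq:quad}, $R$ is banded and
\[
|R_{ll'}|\le\big(C\delta_0+\operatorname{osc}(H_l)\big)\min(H_l,H_{l'}).
\]
Fix $e$ and put $\zeta_l=H_eZ_{le}$. Then $w(\xi_l)(G\zeta)_l=H_e\mathbf 1_{\{l=e\}}-(R\zeta)_l$, so Theorem~\ref{thm:green} gives
\[
|\zeta_i|\le C\gamma^{|i-e|}+C\sum_l\gamma^{|i-l|}\,|(R\zeta)_l|/H_l .
\]

Take $\gamma$ large enough for \eqref{eq:demko} as well. Fix $\gamma_1\in(\gamma,1)$ and $\delta>0$, and let $\zeta^*=\max_l|\zeta_l|\gamma_1^{-|l-e|}$. If $H_l\le\delta$, then
\[
|(R\zeta)_l|/H_l\le C\big(\delta_0+\operatorname{osc}(\delta)\big)\zeta^*\gamma_1^{|l-e|}.
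\]
If $H_l>\delta$, we use $|R_{ll'}|\le C(H_lH_{l'})^{1/2}$, the bound \eqref{eq:demko} and $H_e\le C$ to get
\[
|(R\zeta)_l|/H_l\le C(H_e/H_l)^{1/2}\gamma^{|l-e|}\le C\delta^{-1/2}\gamma_1^{|l-e|}.
\]
Since $\sum_l\gamma^{|i-l|}\gamma_1^{|l-e|}\le C\gamma_1^{|i-e|}$, it follows that
\[
\zeta^*\le C+C\delta^{-1/2}+C\big(\delta_0+\operatorname{osc}(\delta)\big)\zeta^*,
\]
where $C$ depends neither on $\delta$ nor on small $\delta_0$. Choose $\delta_0$ and $\delta$ so that the last coefficient is at most $1/2$. Then $|Z_{le}|\le C\gamma_1^{|l-e|}/H_e$, and the lemma follows from the symmetry of $Z$.
\end{proof}

\begin{theorem}\label{thm:kernel}
There are constants $c_0>0$ and $C$, depending only on $p$ and $w$, such that for all admissible knots, all $\lambda\in[0,\infty]^{\cJ}$ and all $x\in[0,1]$,
\[
\frac1n\sum_{i=1}^n|W_\lambda(x,t_i)|\,e^{c_0d(x,t_i)}\le C .
\]
In particular, \eqref{eq:main} holds.
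\end{theorem}

\begin{proof}
Fix $J$ and $z\in[x,1]$. Suppose that $N_l(x)>0$ and that $\Omega_e$ meets $[z,1]$. If $\supp\mu_q$ meets $[x,z]$, then $j_q+r\ge j_l$ and $j_q\le j_{e+m}+r$, so that $l-r\le q\le e+k$. Hence $n_J(x,z)\le|l-e|+2k$. Since $\int N_e\,d\nu\le CH_e$ and $\sum_lN_l(x)=1$, Lemma~\ref{lem:design} gives
\[
\frac1n\sum_{t_i\ge z}|W_J(x,t_i)|\le C\sum_lN_l(x)\sum_{e:\,|l-e|\ge n_J(x,z)-2k}\gamma^{|l-e|}\le C\gamma^{n_J(x,z)}.
\]
Averaging over $J$ and using both parts of Lemma~\ref{lem:mix}, we obtain
\[
\frac1n\sum_{t_i\ge z}|W_\lambda(x,t_i)|\le Ce^{-(1-\gamma)d(x,z)}.
\]
For each integer $q\ge0$, the points $t_i\ge x$ with $q\le d(x,t_i)<q+1$ therefore carry absolute weight at most $Ce^{-(1-\gamma)q}$. The same holds to the left of $x$. Take $c_0=(1-\gamma)/2$ and sum over $q$. Inequality \eqref{eq:main} then follows from Lemma~\ref{lem:df}.
\end{proof}

\section{Asymptotic properties of $P$-splines}\label{sec:asy}

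Let $S_\lambda$ be the set of $\psi\in S$ with $a_j(\psi)=0$ whenever $\lambda_j>0$. It contains all polynomials of degree less than $m$. Define
\[
\mathcal B_\lambda(x)=\inf_{\psi\in S_\lambda}\ \sup_{0\le z\le1}e^{-c_0d(x,z)}|f(z)-\psi(z)|,\qquad \sigma_\lambda^2(x)=\frac{\sigma^2}nW_\lambda(x,x).
\]
The first quantity is a local approximation error. The second is the posterior variance of $s(x)$ in the usual Bayesian interpretation of \eqref{eq:crit}.

\begin{theorem}\label{thm:error}
For nonrandom admissible knots and weights,
\[
|\E\hat f_\lambda(x)-f(x)|\le C\mathcal B_\lambda(x),\qquad\Var\hat f_\lambda(x)\le\sigma_\lambda^2(x).
\]
Moreover, there is an event $\mathcal E_n$ of probability at least $1-2/n$ on which
\begin{equation}\label{eq:sim}
|\hat f_\lambda(x)-f(x)|\le C\mathcal B_\lambda(x)+C\sigma_\lambda(x)\sqrt{\log n}
\end{equation}
holds simultaneously for all admissible knots, all $\lambda\in[0,\infty]^{\cJ}$ and all $x\in[0,1]$.
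\end{theorem}

\begin{proof}
The estimator reproduces every $\psi\in S_\lambda$. Its error for noiseless data is therefore
\[
\frac1n\sum_iW_\lambda(x,t_i)(f-\psi)(t_i)-(f-\psi)(x).
\]
Theorem~\ref{thm:kernel} and $d(x,x)\le k$ give the bias bound. The variance bound follows from $T_\lambda^2\le T_\lambda$.

Let $\mathcal E_n$ be the event that $|\epsilon_{a+1}+\dots+\epsilon_b|\le\sigma\sqrt{6(b-a)\log n}$ for all $0\le a<b\le n$. By a union bound it has probability at least $1-2/n$. Fix the knots and $J$. By \eqref{eq:rec},
\[
\sum_i\epsilon_iN_e(t_i)=\int\Big(\sum_{t_i\in\Omega_e,\ t_i>z}\epsilon_i\Big)\,d(\mu_e^{m-1}-\mu_{e+1}^{m-1})(z).
\]
On $\mathcal E_n$ this is at most $C\sigma\sqrt{nH_e\log n}$ in modulus, because $\nu(\Omega_e)\le CH_e$. Lemma~\ref{lem:design} then gives
\[
\Big|\frac1n\sum_iW_J(x,t_i)\epsilon_i\Big|\le C\sigma\sqrt{\frac{\log n}n}\sum_l\frac{N_l(x)}{H_l^{1/2}}\le C\sigma\sqrt{\frac{\log n}n\,W_J(x,x)} .
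\]
The last step holds because at most $k$ of the $N_l(x)$ are nonzero and $Z\ge c\diag(H_l^{-1})$. By Lemma~\ref{lem:mix}(i) and Jensen's inequality,
\begin{equation}\label{eq:noise}
\Big|\frac1n\sum_iW_\lambda(x,t_i)\epsilon_i\Big|\le C\sigma_\lambda(x)\sqrt{\log n}\qquad\text{on }\mathcal E_n .
\end{equation}
The event $\mathcal E_n$ does not depend on the knots, the weights or $x$, so \eqref{eq:sim} follows.
\end{proof}

\begin{remark}
Since \eqref{eq:sim} is simultaneous, it applies when the knots and all the weights are chosen from the data by any method. It can also be averaged over a posterior distribution for $\lambda$, whatever the prior. The factor $\sqrt{\log n}$ does not grow with the number of tuning parameters.
\end{remark}

We next bound $d$ and $W_\lambda(x,x)$ directly in terms of the knots and weights. Fix $\eta\in(0,1]$, and let $c_\eta$ and $C_\eta$ denote positive constants that may also depend on $\eta$. Call a closed interval $A\subset[0,1]$ \emph{flexible} if
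\[
\sum\big\{\lambda_j^{-1}:\ \supp M_j\text{ lies in the middle third of }A\big\}\ge\eta|A|^{1-2m}.
\]

\begin{lemma}\label{lem:explicit}
\begin{itemize}
\item[(i)] If $[x,z]$ contains $q$ disjoint flexible intervals, of any lengths, then $d(x,z)\ge c_\eta q$.
\item[(ii)] Suppose that $x$ lies in a closed interval $A\subset[0,1]$ of length $h$ with $\sum_j\lambda_j^{-1}M_j(A)^2\le\eta^{-1}h^{1-2m}$, or that $x$ lies in a knot interval of length at least $\eta h$. Then $W_\lambda(x,x)\le C_\eta/h$.
\end{itemize}
In (ii), terms with $M_j(A)=0$ are omitted, and the knot intervals are $[0,\kappa_1]$ and $(\kappa_{j-1},\kappa_j]$, $2\le j\le K$.
\end{lemma}

\begin{proof}
(i) Let $A$ be flexible. Say that $J$ misses $A$ if no $\supp M_j$ with $j\in J$ meets $A$. Let $J$ miss $A$, and let $\supp M_j$ lie in the middle third of $A$. By \eqref{eq:pi},
\[
\frac{\pi(J\cup\{j\})}{\pi(J)}=\frac1{\lambda_j\|P_{J\cup\{j\}}\alpha_j\|_n^2}=\lambda_j^{-1}\min\big\{\|s\|_n^2:\ s\in V_{J\cup\{j\}},\ a_j(s)=1\big\}.
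\]
Such an $s$ is a polynomial of degree less than $m$ inside each outer third of $A$, and the values of $s^{(m-1)}$ on these two thirds differ by one. Hence $\|s\|_n^2\ge c\int_As^2\ge c|A|^{2m-1}$.

Distinct pairs $(J,j)$ give distinct sets $J\cup\{j\}$, and none of these sets misses $A$. If $\pi_0$ is the probability of missing $A$, summation therefore gives $c\eta\pi_0\le1-\pi_0$. So $1-\pi_0\ge c_\eta$. Every flexible interval contains a knot, so each $\supp M_j$ meets at most $r+3$ of the $q$ intervals. Summing over these intervals proves (i).

(ii) The number $W_\lambda(x,x)$ is the maximum of $s(x)^2$ subject to $\|s\|_n^2+\sum_j\lambda_ja_j(s)^2\le1$. Taylor's formula and equivalence of norms on polynomials give
\[
|s(x)|\le C\Big(h^{-1}\int_As^2\Big)^{1/2}+Ch^{m-1}\sum_j|a_j(s)|M_j(A).
\]
The first case follows from \eqref{eq:quad} and the Cauchy--Schwarz inequality. The second follows from $s(x)^2\le C|I|^{-1}\int_Is^2$ on the knot interval $I$ containing $x$.
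\end{proof}

\begin{coro}\label{coro:rate}
Let $x\in[0,1]$, $0<\beta\le m$ and $0<h\le1$. Suppose that $|f(z)-\psi(z)|\le L|z-x|^\beta$ on $[0,1]$ for some polynomial $\psi$ of degree less than $m$. Suppose also that every closed subinterval of length $h$ is flexible, and that the hypothesis of Lemma~\ref{lem:explicit}(ii) holds at $x$. Then, on $\mathcal E_n$,
\[
|\hat f_\lambda(x)-f(x)|\le C_\eta\Big(Lh^\beta+\sigma\sqrt{\frac{\log n}{nh}}\Big).
\]
If the knots and weights are nonrandom, then
\[
|\E\hat f_\lambda(x)-f(x)|\le C_\eta Lh^\beta,\qquad\frac{c_\eta\sigma^2}{nh}\le\Var\hat f_\lambda(x)\le\frac{C_\eta\sigma^2}{nh}.
\]
In that case, if $\eta$ and $L$ are fixed and $nh^{2\beta+1}\to0$, then $[\hat f_\lambda(x)-f(x)]/[\Var\hat f_\lambda(x)]^{1/2}$ converges in distribution to $N(0,1)$.
\end{coro}

\begin{proof}
Lemma~\ref{lem:explicit}(i) gives $d(x,z)\ge c_\eta(|x-z|/h-1)$, so $\mathcal B_\lambda(x)\le C_\eta Lh^\beta$. The upper bounds follow from Theorem~\ref{thm:error} and Lemma~\ref{lem:explicit}(ii).

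The weights $n^{-1}W_\lambda(x,t_i)$ sum to one. By Theorem~\ref{thm:kernel}, those with $|t_i-x|\le C_\eta h$ sum to at least $1/2$ when $C_\eta$ is large. There are at most $C_\eta nh$ such points, because no knot interval is longer than $h$. The Cauchy--Schwarz inequality gives the lower bound on the variance. The last claim follows because $\hat f_\lambda(x)$ is normal.
\end{proof}

\begin{remark}
With $h\asymp(\log n/n)^{1/(2\beta+1)}$ the corollary gives the optimal uniform rate of Stone (1982), boundary points included. The condition that controls the bias is one-sided: lowering any of the weights, by any amount, preserves it. The condition that controls the variance involves only a neighborhood of $x$.

In the setting of Wang, Shen and Ruppert (2009) the knots are equally spaced and $\lambda_j=K\alpha$. The hypotheses on the knots and weights then hold with $h=6k\max(K^{-1},\alpha^{1/(2m)})$, provided that this is at most one. Their expansion of the interior bias to order $2m$ relies on constant weights and is not claimed here.
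\end{remark}

\section{Convex penalties and shape constraints}\label{sec:convex}

Because Theorem~\ref{thm:kernel} allows arbitrary weights, it also controls nonlinear estimators. Let $\phi_j:\mathbb R\to(-\infty,\infty]$, $j\in\cJ$, be closed proper convex functions, and let $\hat f[y]$ be the minimizer over $S$ of
\[
\frac1n\sum_{i=1}^n\big[y_i-s(t_i)\big]^2+\sum_{j\in\cJ}\phi_j\big(a_j(s)\big).
\]
This includes ridge and $\ell_1$ penalties. It includes the constraints $a_j(s)\ge0$, which make the fit monotone for $m=1$ and convex for $m=2$. It also includes any combination of these.

\begin{theorem}\label{thm:lip}
For all admissible knots, all $(\phi_j)$ and all $y,y'\in\mathbb R^n$,
\begin{equation}\label{eq:lip}
\big\|\hat f[y]-\hat f[y']\big\|_\infty\le C\max_i|y_i-y_i'| .
\end{equation}
Suppose further that each $\phi_j$ takes only the values $0$ and $\infty$. Let $\mathcal C\subset S$ be the feasible set, and let $\underline h$ be the smallest knot spacing in $[0,1]$. Then, on $\mathcal E_n$,
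\[
\|\hat f[y]-f\|_\infty\le C\inf_{s\in\mathcal C}\|f-s\|_\infty+C\sigma\sqrt{\frac{\log n}{n\underline h}} .
\]
\end{theorem}

\begin{proof}
The $a_j$ are linearly independent, so the optimality condition for $\hat f[y]$ is
\[
2\langle\hat f[y]-y,s\rangle_n+\sum_j\xi_ja_j(s)=0\quad\text{for all }s\in S,\qquad\xi_j\in\partial\phi_j\big(a_j(\hat f[y])\big).
\]
Let $\xi_j'$ be the corresponding subgradients for $y'$, and put $u=\hat f[y]-\hat f[y']$. Set $\lambda_j=(\xi_j-\xi_j')/(2a_j(u))$ if $a_j(u)\ne0$, and $\lambda_j=\infty$ otherwise. Monotonicity of $\partial\phi_j$ gives $\lambda_j\ge0$. Subtracting the two optimality conditions shows that $u$ is the $P$-spline estimator with weights $\lambda$ for the data $y-y'$. Theorem~\ref{thm:kernel} now gives \eqref{eq:lip}.

For the second claim take $y_i'=f(t_i)$. By \eqref{eq:noise} and Lemma~\ref{lem:explicit}(ii), $\|u\|_\infty\le C\sigma\sqrt{\log n/(n\underline h)}$ on $\mathcal E_n$. The estimator reproduces every $s\in\mathcal C$, so \eqref{eq:lip} gives $\|\hat f[y']-f\|_\infty\le C\|f-s\|_\infty$.
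\end{proof}

\section{Extensions to higher order differences and other designs}\label{sec:ext}

With equally spaced knots, the differences $\Delta^mb_j$ of the B-spline coefficients also make sense for $m>p+1$. The bounds on absolute sums extend to this case, and the design condition can be weakened at the same time.

\begin{theorem}\label{thm:equal}
Let $p\ge0$ and $m\ge1$ be arbitrary, and let $\kappa_j=j/K$ with $K+p>m$. Suppose that $\|s\|_n^2\ge c_1\int_0^1s^2$ for $s\in S$, and that $|\nu(A)-\int_Aw|\le C_1/K$ for all intervals $A\subset[0,1]$. Then every penalty $\sum_j\lambda_j(\Delta^mb_j)^2$ gives $\sup_xn^{-1}\sum_i|W_\lambda(x,t_i)|\le C$, and \eqref{eq:lip} holds for every convex penalty $\sum_j\phi_j(\Delta^mb_j)$. Here $C$ depends only on $p$, $m$, $w$, $c_1$ and $C_1$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:mix} and the reduction in the proof of Theorem~\ref{thm:lip} use only the linear independence of the penalized functionals. It is therefore enough to bound the absolute sums of $W_J$, where $V_J$ is now defined by $\Delta^mb_j=0$ for $j\notin J$.

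Let $K'=K+p-m+1$, so that $K'\asymp K$. To $s\in S$ associate the spline $s^\sharp$ of order $m$, with knots $j/K'$, that has the same B-spline coefficients $b$. By Lemma~\ref{lem:stable} and the hypotheses,
\begin{equation}\label{eq:sharp}
\|s\|_n^2\asymp K^{-1}\sum_jb_j^2\asymp\int_0^1(s^\sharp)^2 .
\end{equation}
The $\Delta^mb_j$ are proportional to the jumps of $(s^\sharp)^{(m-1)}$. So $V_J$ corresponds to a space of the kind studied in Section~\ref{sec:green}, with $r=0$. Let $N_l^\sharp$ be its basis, with supports $\Omega_l$ of lengths $H_l\ge1/K'$, and let $N_l\in V_J$ be the associated splines.

The B-spline coefficients $b_{jl}$ of $N_l^\sharp$ are nonnegative and satisfy $\sum_lb_{jl}=1$, by Lemma~\ref{lem:tp}. They also satisfy $\sum_j|b_{jl}-b_{j-1,l}|\le C$. Indeed, $N_l^\sharp$ has total variation at most $2$, and for $m\ge2$ Lemma~\ref{lem:stable} applies to its derivative.

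Both $N_l(x)$ and $N_l^\sharp(x)$ are convex combinations of the $b_{jl}$ with $|j-Kx|\le C$. Hence $N_l$ has total variation at most $C$, vanishes at distance more than $C/K$ from $\Omega_l$, and satisfies $\int_0^1|N_l-N_l^\sharp|\le C/K$. It follows that the matrices
\[
\wh G=\big(\langle N_l,N_e\rangle_n\big),\qquad G^\sharp=\Big(\int_0^1N_l^\sharp N_e^\sharp\,w\Big)
\]
have bounded bandwidth, and that $|\wh G_{le}-G^\sharp_{le}|\le C/K$.

Lemma~\ref{lem:design}, with $w\,dx$ in place of $\nu$, gives $|(G^\sharp)^{-1}_{le}|\le C\gamma^{|l-e|}/H_l$. By \eqref{eq:sharp}, the bound \eqref{eq:demko} applies to $Z=\wh G^{-1}$ and gives $|Z_{le}|\le CK\gamma^{|l-e|}$. The identity
\[
Z=(G^\sharp)^{-1}-(G^\sharp)^{-1}(\wh G-G^\sharp)Z
\]
then yields $|Z_{le}|\le C\gamma_1^{|l-e|}/H_l$ for some $\gamma_1<1$. By symmetry, $H_l$ may be replaced by $H_e$. Since the $N_l$ are nonnegative and sum to one, and $\int N_e\,d\nu\le CH_e$, we conclude that $n^{-1}\sum_i|W_J(x,t_i)|\le C$.
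\end{proof}

The hypotheses hold when $t_i=i/n$ and $n/K$ is an integer that is at least $p+1$. The case $p=0$, $K=n$ is the Whittaker smoother with arbitrary weights.

Wang and Shen (2012) state the uniform Lipschitz property for the map from a multiple $\bar y\asymp Kn^{-1}X^Ty$ of $X^Ty$ to the coefficient vector, where $X$ is the B-spline design matrix. Their conjecture follows in this form as well. The estimator is unchanged when $y$ is replaced by its unpenalized fit, whose sup-norm is at most $C\|\bar y\|_\infty$ by the bound on $Z$ for the full space. Also, the coefficients of a spline are bounded by $C$ times its sup-norm.

The last example shows that the constant in Theorem~\ref{thm:kernel} cannot depend on $w$ only through its upper and lower bounds.

\begin{example}
Take $p=1$, $\lambda=0$, and $\kappa_j=q^{j-K}$ for $1\le j\le K$. Let the design density be proportional to $1$ on the left half of each knot interval and to $6$ on the right half. Let $f$ be the indicator of the last knot interval, and let $b_j$ be the value at $\kappa_j$ of its least squares fit under this density.

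Divide each normal equation by the length of the longest knot interval that it involves, and let $q\to\infty$. The limiting system is nonsingular. It gives $b_K=b_{K-1}=1$ and $13b_j+14b_{j+1}=0$ for $j\le K-2$. Hence $|b_0|\to(14/13)^{K-1}$, which is unbounded in $K$. For fixed $K$ and $q$, this density can be approximated by continuous densities with the same bounds, and these by discrete designs.
\end{example}

The method requires the penalty to be separable in the $a_j$. The integral penalty of O'Sullivan has this form when $m=p$ but not when $m<p$, and the latter case is not covered by the results above.

\end{document}
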